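\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Bailey flows to all $N=2$ characters]{Bailey flows from $M(p,p')$ to all
irreducible $N=2$ superconformal characters with $c=3(1-2p/p')$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deka and Schilling obtained the vacuum character of the $N=2$ superconformal
algebra with $c=3(1-2p/p')$, $p<p'$, by a Bailey flow from $M(p,p')$, and
conjectured that such flows exist for general characters. We prove this for all
coprime $p\ge1$ and $p'\ge2$, in the Neveu--Schwarz and Ramond sectors. Every
character of the $N=2$ minimal model is a Bailey transform of $M(p,p')$
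polynomials and has an explicit subtraction-free formula that keeps track of the
$U(1)$ charge. With truncated polynomials the result extends to every irreducible
highest weight character of this central charge that is not already an infinite
product.
\end{abstract}

\maketitle

\section{Introduction}

Bailey's lemma \cite{Ba} converts two sequences tied by a triangular relation into
a $q$-series identity, and Andrews \cite{An84} showed that it can be iterated. Foda
and Quano \cite{FQ} noticed that the polynomials which finitize the characters of
the minimal model $M(p,p')$ supply such sequences. When the lemma returns a
character of a second conformal field theory, one speaks of a Bailey flow. Flows
to unitary $N=1$ and $N=2$ models were found in \cite{BMS95}, and flows from
$M(p,p')$ to coset models in \cite{BMSW}.

Deka and Schilling \cite{DS} took up the nonunitary $N=2$ models, of central
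charge $c=3(1-2p/p')$. For $p<p'$ they reached the vacuum character and its image
in the Ramond sector, with explicit fermionic forms when $p<p'<2p$ and the charge
variable is $z=1$. They conjectured that general $N=2$ characters arise from
similar flows. Bosonic formulas for all characters of these models are known
\cite{FSST,Sa17,CLRW}, and involve labels $0\le r<p$ and $1\le s<p'$. The limit of
Bailey's lemma taken in \cite{DS} relies on a cancellation that occurs for $r=0$.
The related formulas of Schilling and Warnaar \cite{SW} for fractional-level string
functions are also confined to $r=0$ and $p<p'$. We know of no earlier flow to the
$N=2$ characters with $r>0$, or with $p>p'$, that is, $c<-3$.

Our main result, Theorem~\ref{thm:main}, proves the conjecture for all coprime
$p\ge1$, $p'\ge2$ and all labels. It gives a formula without minus signs, with $z$
arbitrary, for every irreducible highest weight character of central charge $c$ in
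either sector. This includes the modules outside the Kac table, which do not
belong to the minimal model.

There are two ingredients. First, we insert two neighbouring Bailey pairs, with
labels $r$ and $r+1$, into the lemma at the same time. This removes an unwanted
pole. Second, we need both pairs to be manifestly positive. The fermionic formulas
of \cite{BMS97,We} do not provide this: they assume $p<p'$, tie $r$ to the end
point of a path, and contain signs for some end points. We therefore prove the
formula we need, by running the Burge transform \cite{Bu} along the Euclidean
algorithm. That iteration is due to Foda, Lee and Welsh \cite{FLW}, see also
\cite{Wa}, and the routes by which we treat general labels are analogous to
Welsh's Takahashi trees \cite{We}.

Section~\ref{sec:bailey} contains the Bailey pairs and their fermionic formulas.
In Section~\ref{sec:N1} we note that they also remove the restrictions from the
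$N=1$ flows of \cite{DS}. The $N=2$ characters are treated in
Section~\ref{sec:N2}, and Section~\ref{sec:concl} records what is left open.

\section{Bailey's lemma}\label{sec:bailey}

Throughout, $p\ge1$ and $p'\ge2$ are coprime and $0<|q|<1$. We write
$(a)_\infty=\prod_{i\ge0}(1-aq^i)$ and $(a)_n=(a)_\infty/(aq^n)_\infty$ for
$n\in\Z$, so that $1/(q)_n=0$ for $n<0$. Set
\[
[m,n]=\qbin{m+n}{m}=\frac{(q)_{m+n}}{(q)_m(q)_n}\quad\text{for } m,n\ge0,
\qquad [m,n]=0\quad\text{otherwise}.
\]

\subsection{Bailey pairs from the minimal models $M(p,p')$}
For $r\in\Z$ and $s\ge1$ put $l=\lfloor s/p'\rfloor$ and
$J=\Z\setminus\{1,\dots,l\}$. Define $\alpha^{r,s}_\kappa$ and $\beta^{r,s}$ by
\begin{align}
\sum_{\kappa\in\Z}\alpha^{r,s}_\kappa x^\kappa
&=\sum_{j\in J}\Bigl(q^{j(jpp'+rp'-sp)}x^{jp'}-q^{(jp-r)(jp'-s)}x^{s-jp'}\Bigr),
\label{eq:alpha}\\
\beta^{r,s}(L_1,L_2)&=\sum_{\kappa\in\Z}
\frac{\alpha^{r,s}_\kappa}{(q)_{L_1-\kappa}(q)_{L_2+\kappa}}.\label{eq:beta}
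\end{align}
We always write $b=s+L_2-L_1$. For fixed $b$, equation \eqref{eq:beta} is the
relation defining a bilateral Bailey pair relative to $a=q^{b-s}$, in a symmetric
normalization.

If $s<p'$, then $J=\Z$ and $(q)_L\beta^{r,s}(L_1,L_2)$, with $L=L_1+L_2$, is the
$M(p,p')$ polynomial $B_{r,s}(L,b)$ of \cite{DS}. The truncated sums with $l\ge1$
are needed only outside the Kac table. Directly from \eqref{eq:alpha},
\begin{equation}\label{eq:shift}
\alpha^{r+1,s}_\kappa=q^\kappa\alpha^{r,s}_\kappa .
\end{equation}

\subsection{Bailey's lemma for two neighbouring pairs}
Put
\begin{equation}\label{eq:chihat}
\Pi(y)=\frac{(-y)_\infty(-q/y)_\infty}{(q)_\infty^2},\qquad
\hat\chi_{r,s}(y)=\Pi(y)\sum_{\kappa\in\Z}\frac{\alpha^{r,s}_\kappa}{1+yq^{-\kappa}}.
\end{equation}
Each denominator cancels a factor of $\Pi(y)$.

\begin{lemma}\label{lem:flow}
For every $b\in\Z$ and $y\notin-q^{\Z}\cup\{0\}$,
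\begin{multline}\label{eq:flow}
\hat\chi_{r,s}(y)=\sum_{L_2-L_1=b-s}(-q/y)_{L_1-1}(-y)_{L_2}\\
\times\Bigl(y^{-1}q^{L_1}\beta^{r,s}(L_1,L_2)+q^{L_2}\beta^{r+1,s}(L_1,L_2)\Bigr).
\end{multline}
\end{lemma}

\begin{proof}
Fix $\kappa$ and let
\[
U(L_1,L_2)=\frac{(-q/y)_{L_1}(-y)_{L_2+1}}{(q)_{L_1-\kappa}(q)_{L_2+\kappa}}.
\]
Since
\[
(1+q^{L_1}/y)(1+yq^{L_2})-(1-q^{L_1-\kappa})(1-q^{L_2+\kappa})
=(1+yq^{-\kappa})(y^{-1}q^{L_1}+q^{L_2+\kappa}),
\]
we have
\[
\frac{U(L_1,L_2)-U(L_1-1,L_2-1)}{1+yq^{-\kappa}}
=\frac{(-q/y)_{L_1-1}(-y)_{L_2}(y^{-1}q^{L_1}+q^{L_2+\kappa})}
{(q)_{L_1-\kappa}(q)_{L_2+\kappa}}.
\]
Summed over $L_2-L_1=b-s$, the left side telescopes to $\Pi(y)/(1+yq^{-\kappa})$.
Now multiply by $\alpha^{r,s}_\kappa$, sum over $\kappa$ and use \eqref{eq:shift}.
The double sum converges absolutely: only $L_1+L_2\ge0$ contributes, the shifted
factorials in the numerator and the factors $1/(q)_n$ are bounded there, and
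$\sum_\kappa|\alpha_\kappa^{r,s}|(1+|q|^\kappa)<\infty$.
\end{proof}

This is Bailey's lemma with $\rho_1=-1/y$ and $\rho_2=-yq^{b-s}$, applied to the
pair with $\alpha=\alpha^{r,s}+yq^{b-s}\alpha^{r+1,s}$. Thus $aq/\rho_1\rho_2=q$,
whereas \cite{DS} uses the limit $aq/\rho_1\rho_2\to1$.

\subsection{Fermionic formulas for $M(p,p')$}
Let $v_0=(p',p)$. As long as $v_i=(p_i',p_i)$ differs from $(1,1)$, put
$v_{i+1}=\tau_iv_i$, where
\[
\tau_i(u_1,u_2)=\begin{cases}(u_1,u_2-u_1)&\text{if }p_i>p_i',\\
(u_1-u_2,u_2)&\text{if }p_i<p_i'.\end{cases}
\]
The process ends with $v_n=(1,1)$. The \emph{height} of $u\in\Z^2$ at level $i$ is
$h_i(u)=p_i'u_2-p_iu_1$. It satisfies $h_{i+1}(\tau_iu)=h_i(u)$ and $h_i(v_i)=0$.
Let
\[
\Gamma_i=\{u\in\Z^2:\ 0\le u_1\le p_i',\ 0\le u_2\le p_i,\ 0\le h_i(u)<p_i+p_i'\}.
\]
These are the vertices of the upper Christoffel path from $0$ to $v_i$. Call $u$ a
\emph{corner} at level $i$ if $h_i(u)\ge\max(p_i,p_i')$.

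Start from $P=(b,r)\in\Gamma_0$ and $R=(s,\lceil ps/p'\rceil)\in\Gamma_0+lv_0$. At
the levels $i=0,1,\dots,n$ in turn, perform these operations:
\begin{enumerate}
\item if $P$ is a corner, move it \emph{east} by $(1,0)$ or \emph{south} by $(0,-1)$;
\item do the same with $R$;
\item if $i<n$, apply $\tau_i$ to both points.
\end{enumerate}
A \emph{route} is a sequence of such operations that ends as follows. If $l=0$, it
stops at the beginning of a level at which $P$ and $R$ are the same corner; this
need not be the first such level. If $l\ge1$, it runs through all levels and ends
with $P=(1,1)$ and $R=(l,l)$. There are finitely many routes.

To give a route a weight, attach a variable $k_i\ge0$ to each $\tau_i$ in it and
introduce a vector $\x=(L_1,L_2,M_1,M_2)$. If $l=0$, begin with $\x=0$ and weight
$1$. If $l\ge1$, take two more variables $e,f\ge0$ and begin with
$\x=(e+l-1,e,f,f+l-1)$ and weight
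\begin{equation}\label{eq:schur}
S_l(e,f)=q^{-\binom{e+l-1}{2}-\binom e2}\,
\mathrm{s}_{(2^e1^{l-1})}(1,q,\dots,q^{e+f+l-2}).
\end{equation}
Here $\mathrm{s}$ is a Schur polynomial, so $S_l$ has nonnegative coefficients.

Now read the route backwards. Each operation multiplies the weight by a factor and
changes $\x$, as in the table. The factor and $m_i=L_1+L_2+M_1+M_2$ are evaluated
before the change.
\[
\begin{array}{l|l|l}
\text{operation}&\text{factor}&\text{new vector}\\ \hline
P\text{ east}&1&(L_1+1,L_2,M_1,M_2)\\
P\text{ south}&q^{L_1}&(L_1,L_2,M_1+1,M_2)\\
R\text{ east}&q^{M_2}&(L_1,L_2+1,M_1,M_2)\\
R\text{ south}&1&(L_1,L_2,M_1,M_2+1)\\
\tau_i,\ p_i>p_i'&q^{L_1L_2}[m_i,k_i]&(L_1+k_i,L_2+k_i,M_1+L_2,M_2+L_1)\\
\tau_i,\ p_i<p_i'&q^{M_1M_2}[m_i,k_i]&(L_1+M_2,L_2+M_1,M_1+k_i,M_2+k_i)
\end{array}
\]
Call the resulting weight $W$.

Let $\nu=\lfloor p/p'\rfloor$. Then $p_i>p_i'=p'$ for $i<\nu$, and
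$p_\nu<p_\nu'=p'$. Since $h_0(R)<p'$, the point $R$ is not a corner at any level
$i\le\nu$. Hence every route contains $\tau_0,\dots,\tau_\nu$. Let $W^\infty$ be
obtained from $W$ by the replacements
\[
[m_i,k_i]\to\frac1{(q)_{k_i}}\quad(i<\nu),\qquad
[m_\nu,k_\nu]\to\frac1{(q)_{m_\nu}}.
\]
By the table, neither $W^\infty$ nor the final values of $L_1,L_2$ depend on
$k_\nu$.

\begin{theorem}\label{thm:fermi}
Let $(b,r)\in\Gamma_0$, $s\ge1$ and $L_2-L_1=b-s$. Then
\begin{equation}\label{eq:fermi}
\beta^{r,s}(L_1,L_2)=\sum_{\text{\rm routes}}\ \sum W^\infty .
\end{equation}
The inner sum runs over those values of the variables other than $k_\nu$ for which
the final vector begins with $L_1,L_2$. In particular $\beta^{r,s}(L_1,L_2)$ has
nonnegative coefficients, and it vanishes unless $L_1,L_2\ge0$.
\end{theorem}

The entries of $\x$ are affine functions of the variables. So for $l=0$ each route
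contributes a fundamental fermionic form: $q$ to a quadratic exponent, times
$q$-binomials and factors $1/(q)_m$.

\subsection{Proof of Theorem~\ref{thm:fermi}}
While working at one level we drop the index $i$ from $p_i,p_i',v_i,h_i,\Gamma_i$
and $\tau_i$.

\begin{lemma}\label{lem:gamma}
If $u\in\Gamma$ is a corner, then $u+(1,0)$ and $u-(0,1)$ lie in $\Gamma$ and are
not corners. If $u\in\Gamma_i$ is not a corner and $i<n$, then
$\tau_iu\in\Gamma_{i+1}$. The same holds for the translates $\Gamma_i+lv_i$.
\end{lemma}

\begin{proof}
The two neighbours of a corner have heights $h-p$ and $h-p'$, which are
nonnegative and less than $\max(p,p')$. A point of nonnegative height with
$u_1\ge0$ and $u_2\le p$ lies in the rectangle. This proves the first claim.

For the second, note that $p_{i+1}+p_{i+1}'=\max(p,p')$, so the height is in the
right range. If $p>p'$, then $p'(u_2-u_1)=h+(p-p')u_1\ge0$. For $u_1<p'$ this is
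less than $p'(p-p'+1)$, so $u_2-u_1\le p-p'$; for $u_1=p'$ that bound is clear. If
$p<p'$, then $p(u_1-u_2)=(p'-p)u_2-h$. This is at most $p(p'-p)$, and it exceeds
$-p$ when $u_2\ge1$. So $0\le u_1-u_2\le p'-p$, the case $u_2=0$ being clear. The
last claim follows by linearity.
\end{proof}

The next lemma underlies the Burge transform. The role of its sign condition was
pointed out in \cite[Section 2]{Wa}.

\begin{lemma}\label{lem:saal}
If the integers $A_1,A_2,C_1,C_2$ satisfy $(A_1-A_2)(C_2-C_1-A_1+A_2)\ge0$, then
\begin{multline*}
\sum_{k\ge0}q^{(A_1-k)(A_2-k)}[C_1+C_2,k]\,[A_1-k,C_1-A_2+k]\,[A_2-k,C_2-A_1+k]\\
=[A_1,C_1][A_2,C_2].
\end{multline*}
\end{lemma}

\begin{proof}
If one of the four integers is negative, both sides vanish. Otherwise, exchanging
the subscripts if necessary, assume that $A_1\ge A_2$ and
$m=C_2-C_1-A_1+A_2\ge0$. Then $m\le C_2$, and the claim is the $q$-Saalsch\"utz sum
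\cite[(3.3.11)]{An76}
\[
\sum_{i\ge0}q^{(N-i)(M-m-i)}\qbin{M-m}{i}\qbin{N+m}{m+i}\qbin{m+n+i}{M+N}
=\qbin{m+n}{M}\qbin{n}{N}
\]
with $M=C_2$, $N=C_1$, $n=A_1+C_1$ and $i=k+C_1-A_2$.
\end{proof}

We keep $l$ and $J$ fixed from now on. At any level, let $P=(b,r)\in\Gamma$ and
$R=(s,t)\in\Gamma+lv$, and let $\x\in\Z^4$ satisfy
\begin{equation}\label{eq:compat}
L_1-L_2=s-b,\qquad M_2-M_1=t-r.
\end{equation}
Put $K(\kappa,\mu)=[L_1-\kappa,M_1+\mu][L_2+\kappa,M_2-\mu]$ and
\[
F(P,R;\x)=\sum_{j\in J}\Bigl(q^{j(jpp'+rp'-sp)}K(jv)-q^{(jp-r)(jp'-s)}K(R-jv)\Bigr).
\]
This is a finite sum. We speak of terms of the first and second kind, and write a
term as $\pm q^E[A_1,C_1][A_2,C_2]$. The vector $X=(A_1-A_2,C_2-C_1)$ is
\begin{equation}\label{eq:X}
X=R-P-2jv\quad\text{(first kind)},\qquad X=2jv-R-P\quad\text{(second kind)}.
\end{equation}
For fixed $\x$, the product $[A_1,C_1][A_2,C_2]$ depends only on $\pm X$. We use
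the $q$-Pascal rules, valid for all integers,
\begin{align}
[A,C]&=[A-1,C]+q^A[A,C-1]+\delta_{A,0}\delta_{C,0},\label{eq:pas1}\\
[A,C]&=q^C[A-1,C]+[A,C-1]+\delta_{A,0}\delta_{C,0}.\label{eq:pas2}
\end{align}
Let $\mathbf e_1,\dots,\mathbf e_4$ be the standard basis of $\Z^4$.

\smallskip
\emph{Step 1: if $P$ is a corner, then}
\begin{equation}\label{eq:moveP}
F(P,R;\x)=\delta_{l,0}\delta_{\x,0}+F(P+(1,0),R;\x-\mathbf e_1)
+q^{L_1}F(P-(0,1),R;\x-\mathbf e_3).
\end{equation}
Apply \eqref{eq:pas1} to $[A_1,C_1]$ in every term. We have
$q^{A_1}=q^{L_1-\kappa}$, and lowering $r$ by one lowers $E$ by $\kappa$. This gives
the last two summands.

The Kronecker deltas contribute only if $A_1=C_1=0$ and $A_2,C_2\ge0$. Then
\[
pA_2+p'C_2=h(X)=\pm h(R)-h(P)<\min(p,p'),
\]
so $X=0$. As $h(P)>0$, the term is of the first kind, and $(R-lv)-P=(2j-l)v$. Both
$P$ and $R-lv$ lie in the rectangle and $P\ne0,v$, so $2j=l$. Since $j\in J$, this
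forces $j=l=0$ and hence $\x=0$. Conversely, if $l=0$ and $\x=0$, then $P=R$ by
\eqref{eq:compat}, and the contribution is $1$.

\smallskip
\emph{Step 2: if $R$ is a corner and $P$ is not, then}
\begin{equation}\label{eq:moveR}
F(P,R;\x)=q^{M_2}F(P,R+(1,0);\x-\mathbf e_2)+F(P,R-(0,1);\x-\mathbf e_4).
\end{equation}
In terms of the first kind apply \eqref{eq:pas2} to $[A_2,C_2]$. Here
$C_2=M_2-jp$, and raising $s$ by one changes $E$ by $-jp$. In terms of the second
kind apply \eqref{eq:pas2} to $[A_1,C_1]$. Here $C_1=M_2+r-jp$, and raising $s$ by
one changes $E$ by $r-jp$. This gives the right side of \eqref{eq:moveR}.

The deltas do not contribute. For the first kind they require $h(X)\le0$, whereas
$h(X)=h(R)-h(P)>0$. For the second kind they require $h(X)\ge0$, whereas
$h(X)=-h(R)-h(P)<0$.

\smallskip
\emph{Step 3: the Burge transform.} Suppose that $i<n$ and that neither point is a
corner, and write $F'$ for the polynomial at the next level. For $p>p'$ we claim
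\begin{multline}\label{eq:burge1}
F(P,R;\x)=\sum_{k\ge0}q^{(L_1-k)(L_2-k)}[M_1+M_2,k]\\
\times F'(\tau P,\tau R;L_1-k,L_2-k,M_1-L_2+k,M_2-L_1+k),
\end{multline}
and for $p<p'$
\begin{multline}\label{eq:burge2}
F(P,R;\x)=\sum_{k\ge0}q^{(M_1-k)(M_2-k)}[L_1+L_2,k]\\
\times F'(\tau P,\tau R;L_1-M_2+k,L_2-M_1+k,M_1-k,M_2-k).
\end{multline}

First observe that, at any level, the entries of a vector \eqref{eq:X} never have
strictly opposite signs. For the first kind this holds because $|h(X)|<p+p'$. For
the second kind, $X=(2j-l)v-P-(R-lv)$, and $j\in J$ gives $2j-l\le0$ or $2j-l\ge2$.
By Lemma~\ref{lem:gamma} the observation applies to $\tau X$, which is the vector
\eqref{eq:X} of the corresponding term of $F'$. Let $E'$ be the exponent of that
term.

If $p>p'$, the sign property of $\tau X$ is the hypothesis of
Lemma~\ref{lem:saal}. For both kinds of term,
\[
E-E'=\kappa(\kappa+b-s)=(L_1-k)(L_2-k)-(A_1-k)(A_2-k).
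\]
So Lemma~\ref{lem:saal} proves \eqref{eq:burge1} term by term. If $p<p'$, use the
same lemma with the letters $A$ and $C$ exchanged, together with
\[
E-E'=\mu(\mu+r-t)=(M_1-k)(M_2-k)-(C_1-k)(C_2-k).
\]

\smallskip
\emph{Step 4: the last level.} After the moves at level $n$ both points have
height $0$. Thus $v=(1,1)$, $P\in\{0,v\}$ and $R=sv$ with $s\in\{l,l+1\}$. If
$P=0$, the two terms with the same $j$ cancel, so $F=0$.

Let $P=v$, and let $T_j=q^{j(j+1-s)}K(jv)$ be the term of the first kind. The term
of the second kind with index $j$ is $-T_{j-1}$, so $F=T_0-T_l$. This vanishes if
$l=0$. It also vanishes if $s=l+1$, for then $T_0$ and $T_l$ have $E=0$ and
$X=\pm lv$. If $s=l\ge1$, write $\x=(e+l-1,e,f,f+l-1)$. Then
\[
F=[e+l-1,f][e,f+l-1]-q^l[e+l,f-1][e-1,f+l].
\]
This is zero unless $e,f\ge0$, and then it equals $S_l(e,f)$ by the dual
Jacobi--Trudi identity. Here we use that the $k$th elementary symmetric polynomial
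in $1,q,\dots,q^{N-1}$ is $q^{\binom k2}\qbin Nk$.

\smallskip
\emph{Step 5: iteration and limit.} Apply Steps 1--3 level by level, as
Lemma~\ref{lem:gamma} permits, and finish with Step 4. The terms that survive end
in the delta of \eqref{eq:moveP} if $l=0$, and in $S_l$ if $l\ge1$. They are
therefore indexed by routes. The table lists the factors in
\eqref{eq:moveP}--\eqref{eq:burge2} and the inverses of the substitutions made
there, all of which preserve \eqref{eq:compat}. Hence at level $0$
\[
F(P,R;\x)=\sum_{\text{routes}}\sum W,
\]
where the inner sum is over the values of the variables with final vector $\x$.

Now let $M_1,M_2\to\infty$ with $L_1,L_2$ and $M_2-M_1$ fixed. The left side tends
to $\beta^{r,s}(L_1,L_2)$. On the right, $k_i\le L_1$ for $i<\nu$ and
$m_\nu\le L_1+L_2$. The bound on $m_\nu$ also bounds $e$, $f$ and the $k_i$ with
$i>\nu$. So only finitely many values of the variables other than $k_\nu$ occur.
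For each of them and all large $M_1$ there is exactly one admissible $k_\nu$, and
it tends to infinity. So do the $m_i$ with $i<\nu$. Thus $W\to W^\infty$, which
proves \eqref{eq:fermi}.\qed

\section{$N=1$ superconformal characters from $M(p,p')$}\label{sec:N1}

Every $N=1$ minimal model has the form $SM(p',\tilde p)$ with $\tilde p=2p+p'$. In
the normalization of \cite{DS} its characters are, for $1\le s<p'$ and
$1\le S<\tilde p$,
\[
\tilde\chi_{s,S}=\tilde\chi_{p'-s,\tilde p-S}
=\frac{(-q^\epsilon)_\infty}{(q)_\infty}\sum_{j\in\Z}
\Bigl(q^{j(jp'\tilde p+Sp'-s\tilde p)/2}-q^{(jp'-s)(j\tilde p-S)/2}\Bigr).
\]
Here $\epsilon=\frac12$ if $S-s$ is even and $\epsilon=1$ otherwise. The flow below
is the one of \cite{BMSW,DS}. What we add is that Theorem~\ref{thm:fermi} covers
all labels.

\begin{prop}
Up to the above symmetry, every label has the form $S=2r+b$ with
$(b,r)\in\Gamma_0$, and
\[
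\tilde\chi_{s,2r+b}=\sum_{L_2-L_1=b-s}q^{L_1L_2/2}
(-q^\epsilon)_{\lfloor(L_1+L_2)/2\rfloor}\,\beta^{r,s}(L_1,L_2).
\]
\end{prop}

\begin{proof}
The heights $h=p'r-pb$ of the solutions of $2r+b=S$ form a progression with
difference $\tilde p$, so one solution has $|h|\le\tilde p/2$. The symmetry sends
$(b,r)$ to $(p'-b,p-r)$ and $h$ to $-h$, so we may assume $h\ge0$. Then
$\tilde pr=h+pS$ and $\tilde pb=p'S-2h$ show that $(b,r)\in\Gamma_0$.

Insert \eqref{eq:beta} on the right and fix $\kappa$. Put $d=|b-s+2\kappa|$ and
$L_1+L_2=2i+d$, so that $L_1L_2=i(i+d)+\kappa(\kappa+b-s)$. A limit of the
$q$-Gauss sum gives
\[
\sum_{i\ge0}\frac{q^{i(i+d)/2}(-q^{(d+1)/2})_i}{(q)_i(q)_{i+d}}
=\frac{(-q^{(d+1)/2})_\infty}{(q)_\infty}.
\]
The right side of the claim is therefore
$\frac{(-q^\epsilon)_\infty}{(q)_\infty}\sum_\kappa\alpha^{r,s}_\kappa
q^{\kappa(\kappa+b-s)/2}$, which is $\tilde\chi_{s,2r+b}$ by \eqref{eq:alpha}.
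\end{proof}

\section{$N=2$ character formulas}\label{sec:N2}

\subsection{Characters and spectral flow}
We use the generators $L_n,T_n,G^\pm_r$ of \cite{DS}, with $c=3(1-2p/p')$. The
irreducible Neveu--Schwarz module whose highest weight vector has
$(L_0,T_0)=(\Delta,Q)$ has character
\[
\mathrm{Tr}\,q^{L_0-c/24}z^{T_0}=q^{\Delta-c/24}z^Q\hat\chi(y),\qquad y=zq^{1/2}.
\]
We call $\hat\chi$ the normalized character. Spectral flow by $\eta\in\frac12\Z$
turns the character into
\begin{equation}\label{eq:spec}
q^{\Delta-\eta Q+c\eta^2/6-c/24}\,z^{Q-c\eta/3}\,\hat\chi(zq^{1/2-\eta}).
\end{equation}
Every irreducible highest weight Ramond module is a flow of a Neveu--Schwarz module
with $\eta\notin\Z$. Conjugation replaces $z$ by $1/z$.

\subsection{Bosonic formulas}
The next proposition collects known results.

\begin{prop}\label{prop:bose}
Up to spectral flow and conjugation, every irreducible highest weight module of
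central charge $c$ has one of the following normalized characters:
\begin{itemize}
\item[(i)] $\hat\chi_{r,s}(y)$ with $0\le r<p$ and $s\ge1$, where
$Q=2\Delta=(s-1)p/p'-r$;
\item[(ii)] $\Pi(y)\sum_\kappa\alpha^{r,s}_\kappa$ with $1\le r<p$ and $s\ge1$;
\item[(iii)] a product $\Pi(y)$, $\Pi(y)/(1+y)$ or $(1-q^N)\Pi(y)$ with $N\ge1$.
\end{itemize}
The modules of the $N=2$ minimal model have the characters \textup{(i)} and
\textup{(ii)} with $s<p'$.
\end{prop}

\begin{proof}
For the minimal model this is Adamovi\'c's classification \cite{Ad} together with
\cite[Theorems 3.1 and 4.4, Lemma 4.1]{Sa17}. The symbols $p,p',r,s$ of \cite{Sa17}
are our $p',p,s,r$. The general case follows from three results on
$\widehat{sl}_2$ at level $p'/p-2$.

(a) \emph{The Kazama--Suzuki correspondence} \cite{FST,Sa16}. Let $V$ be an
irreducible module whose top space is an irreducible weight module of $sl_2$, with
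Cartan element $H_0$. Let $\mathcal F$ be the Fock space of two free fermions, with
charge $\mathsf f_0$. Each nonzero eigenspace of $H_0+2\mathsf f_0$ in
$V\otimes\mathcal F$ is the tensor product of a Heisenberg Fock space and an
irreducible highest weight Neveu--Schwarz module, on which
$T_0=\frac p{p'}(H_0+2\mathsf f_0)-\mathsf f_0$. Different eigenvalues give modules
related by spectral flow, and every such Neveu--Schwarz module occurs.

(b) \emph{Highest weight modules} \cite{KT}. If $x$ counts
$(\lambda-H_0)/2$, the irreducible module $L(\lambda)$ has normalized character
$\sum_\kappa\alpha_\kappa x^\kappa/\bigl((x)_\infty(q/x)_\infty(q)_\infty\bigr)$.
If $\lambda+1=s-rp'/p$ with $s\in\Z$ and $0\le r<p$, then
\[
\alpha_\kappa=\alpha^{r,s}_\kappa\quad(s\ge1),\qquad
\alpha_\kappa=\alpha^{p-r,p'-s}_{-\kappa}\quad(s\le0).
\]
For other $\lambda$ one has $\alpha_\kappa=\delta_{\kappa,0}$. This is the
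Kazhdan--Lusztig formula for an infinite dihedral integral Weyl group, all of whose
polynomials equal $1$. The group acts on $s-2\kappa$ by reflections in $0$ and
$p'$, and $J$ selects the elements above the given one in the Bruhat order.

(c) \emph{Relaxed modules} \cite{KR}. Suppose that the top space of $V$ has neither
a highest nor a lowest weight. Choose $\lambda\notin\Z_{\ge0}$ with the same
Casimir eigenvalue. Then every string function of $V$ is the limiting string
function of $L(\lambda)$, namely $\sum_\kappa\alpha_\kappa/(q)_\infty^3$.

The character of $\mathcal F$ is $(-xy)_\infty(-q/xy)_\infty$, and Ramanujan's
${}_1\psi_1$ sum gives
\[
\frac{(-xy)_\infty(-q/xy)_\infty}{(x)_\infty(q/x)_\infty}
=\Pi(y)\sum_{m\in\Z}\frac{x^m}{1+yq^m}\qquad(|q|<|x|<1).
\]
For $V=L(\lambda)$, take the constant term in $x$ and divide by the Fock character
$1/(q)_\infty$. The module with $Q=2\Delta=\lambda p/p'$ thus has normalized
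character $\Pi(y)\sum_\kappa\alpha_\kappa/(1+yq^{-\kappa})$. This is (i) or (iii),
unless $s\le0$. In that case a unit of spectral flow followed by conjugation
replaces $Q$ by $c/3-Q$, hence $(r,s)$ by $(p-1-r,p'-s)$, and we are in case (i).
Top spaces with a lowest weight give the conjugate modules.

In case (c) the same computation gives $\Pi(y)\sum_\kappa\alpha_\kappa$. By (b)
this is $\Pi(y)$ or of type (ii), unless $r=0$ and $s\le0$. In that case
$s^*=p'-s\ge p'$, and with $l=\lfloor s^*/p'\rfloor$ the sum telescopes:
$\sum_\kappa\alpha^{p,s^*}_\kappa=1-q^{lp((l+1)p'-s^*)}$.
\end{proof}

\subsection{The Bailey flow}
The products in (iii) are subtraction-free as they stand. All other characters are
covered by the following theorem.

\begin{theorem}\label{thm:main}
Let $p\ge1$ and $p'\ge2$ be coprime, let $0\le r<p$ and $s\ge1$, and put
$b=\lfloor rp'/p\rfloor$. Then
\begin{multline}\label{eq:main}
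\hat\chi_{r,s}(y)=\delta_{b,s}+
\sum_{\substack{L_1,L_2\ge0,\ L_1+L_2\ge1\\ L_2-L_1=b-s}}(-q/y)_{L_1-1}(-y)_{L_2}\\
\times\Bigl(y^{-1}q^{L_1}\beta^{r,s}(L_1,L_2)+q^{L_2}\beta^{r+1,s}(L_1,L_2)\Bigr),
\end{multline}
where both $\beta^{r,s}$ and $\beta^{r+1,s}$ are given by the fermionic formula
\eqref{eq:fermi}. For $r\ge1$ the character of type \textup{(ii)} is
\begin{equation}\label{eq:typ}
\Pi(y)\sum_\kappa\alpha^{r,s}_\kappa=\hat\chi_{r,s}(y)+y\,\hat\chi_{r-1,s}(y).
\end{equation}
Consequently every character of the $N=2$ minimal model is obtained by Bailey flow
from $M(p,p')$, and every irreducible highest weight character with
$c=3(1-2p/p')$, in either sector, has an explicit subtraction-free expression.
\end{theorem}

\begin{proof}
The choice of $b$ gives $0\le b<p'$ and $0\le p'r-pb<p$. Hence both $(b,r)$ and
$(b,r+1)$ lie in $\Gamma_0$, and Theorem~\ref{thm:fermi} applies to both pairs in
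\eqref{eq:flow}. In particular only $L_1,L_2\ge0$ contribute. The term $L_1=L_2=0$
occurs only for $b=s$. There both $\beta$'s equal $1$ and
$(-q/y)_{-1}=1/(1+y^{-1})$, so the term equals $1$. This proves \eqref{eq:main}.

If $L_1=0<L_2$, then $(-q/y)_{-1}(-y)_{L_2}=y(-yq)_{L_2-1}$. So every prefactor in
\eqref{eq:main} is a polynomial in $q$ and $y^{\pm1}$ with nonnegative
coefficients, and the identity extends to all $y\ne0$.

By \eqref{eq:shift},
\[
\frac{\alpha_\kappa^{r,s}+y\alpha^{r-1,s}_\kappa}{1+yq^{-\kappa}}=\alpha^{r,s}_\kappa,
\]
which gives \eqref{eq:typ}.

Finally apply Proposition~\ref{prop:bose} and \eqref{eq:spec}. The substitutions
$y=z^{\pm1}q^{1/2-\eta}$ introduce no signs. They leave the $q$-orders of the
prefactors bounded below, so the factors $q^{L_1}$ and $q^{L_2}$ make
\eqref{eq:main} converge as a formal series as well.
\end{proof}

The $q$-binomial theorem $(-y)_L=\sum_ky^kq^{\binom k2}\qbin Lk$ expands the
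prefactors and displays the charge of each term. Setting $y=z$ in \eqref{eq:main}
and multiplying by $z^{Q-c/6}$ gives the Ramond characters with $\eta=\frac12$.

The vacuum formula of \cite{DS} is the case $r=0$, $s=b=1$ of \eqref{eq:flow},
because $\beta^{0,1}(n,n)=q^n\beta^{1,1}(n,n)$; see \cite[Section 2]{SW} for this
relation.

\subsection{Examples}
Let $(p,p')=(2,3)$, so that $c=-1$, and take $r=s=b=1$. There is one route from
$P=(1,1)$ and there are two from $P=(1,2)$. They give, for $n\ge1$,
\[
\beta^{1,1}(n,n)=\frac1{(q)_{2n}},\qquad
\beta^{2,1}(n,n)=\frac{q^n}{(q)_{2n}}+\frac{q^{n-1}}{(q)_{2n-1}}.
\]
The module with $(\Delta,Q)=(-\frac12,-1)$ therefore has
\begin{align*}
\hat\chi_{1,1}&=1+\sum_{n\ge1}q^n(-q/y)_{n-1}(-y)_n
\Bigl(\frac{y^{-1}+q^n}{(q)_{2n}}+\frac{q^{n-1}}{(q)_{2n-1}}\Bigr)\\
&=1+z^{-1}q^{1/2}+2q+(z+2z^{-1})q^{3/2}+(4+z^{-2})q^2+\cdots.
\end{align*}
Note that $(q)_2\beta^{2,1}(1,1)=1+q-q^2$. So the polynomials $B_{r,s}(L,b)$ that
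we need are not always positive before division by $(q)_L$.

Let $(p,p')=(3,2)$, so that $c=-6$, and take $s=1$ and $b=0$. The routes give
$\beta^{0,1}(n+1,n)=0$, $\beta^{1,1}(n+1,n)=1/(q)_n$ and
$\beta^{2,1}(n+1,n)=(1+q^{n+1})/(q)_n$. Hence
\[
\hat\chi_{0,1}=\sum_{n\ge0}\frac{q^n(-q/y)_n(-y)_n}{(q)_n},\qquad
\hat\chi_{1,1}=\sum_{n\ge0}\frac{q^n(-q/y)_n(-y)_n}{(q)_n}
\Bigl(1+\frac qy+q^{n+1}\Bigr).
\]

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} settles the conjecture of \cite{DS} for every $N=2$ minimal
model and extends it beyond the Kac table. As with Welsh's formulas for $M(p,p')$,
the fermionic side is in general a finite sum of fundamental forms rather than a
single one, and we have not tried to minimize their number. Outside the Kac table
each form carries the additional factor \eqref{eq:schur}.

All of our results are identities of characters. It remains open whether the
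summands of \eqref{eq:main} are the characters of the layers of a filtration of the
module, and whether the routes label a quasiparticle basis.

\end{document}
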